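\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asser}[thm]{Assertion}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vol}{\mathrm{vol}}

\title[Rigidity of closed minimal hypersurfaces in $\mathbb S^5$: a short proof]
{A short proof of a rigidity theorem for closed minimal hypersurfaces in $\mathbb S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern's conjecture predicts that constant scalar curvature forces a closed minimal hypersurface of a sphere to be isoparametric. Ge--Liu--Luo--Yan and Deng--Kou confirmed this in $\mathbb S^5$ when the Gauss--Kronecker curvature $K$ is also constant. We give a short proof of their theorem. For $K\le0$ it is a computation at one point. For $K>0$ we apply Stokes' theorem to a single unweighted $3$-form, cubic in the connection forms. Neither the Euler characteristic nor the Gauss--Bonnet--Chern formula is needed.
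\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed minimal hypersurface immersed in the unit sphere $\mathbb S^{n+1}$, with shape operator $A$. Put $S=\tr A^2$, so that the scalar curvature is $R_M=n(n-1)-S$. Simons \cite{sim68} proved that $S\le n$ is possible only for $S\equiv0$ or $S\equiv n$. Chern, do Carmo and Kobayashi \cite{cdk70} and Lawson \cite{law69} identified the second case with the Clifford tori. These examples are isoparametric, that is, their principal curvatures are constant. The same is expected whenever $S$ is constant.

\vspace{2mm}
\noindent\textbf{Chern's Conjecture (strong version).}
\emph{Every closed minimal hypersurface of $\mathbb S^{n+1}$ with constant $S$ is isoparametric.}
\vspace{2mm}

Chang \cite{chang93} settled the case $n=3$, building on work of Peng and Terng \cite{pt83}. Many results in higher dimensions use a method of de Almeida and Brito \cite{ab90}, who applied Stokes' theorem to a differential form attached to the principal frame. In this way Tang and Yan \cite{ty23} proved the conjecture when $R_M\ge0$ and $\tr A^3,\dots,\tr A^{n-1}$ are constant. For $n=4$, He, Xu and Zhao \cite{hxz26} removed the condition $R_M\ge0$.

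This paper concerns the companion result, in which the Gauss--Kronecker curvature $K=\det A$ is constant instead of $\tr A^3$. It is due to Ge, Liu, Luo and Yan \cite{glly26} and, independently, to Deng and Kou \cite{dk26}. The case $K=0$ is an earlier theorem of Cui \cite{cui25}.

\begin{thm}\label{thm:main}
A closed minimal hypersurface $M^4$ immersed in $\mathbb S^5$ with constant $S$ and constant $K$ is isoparametric. In detail, let $\Omega\subset M$ be the set of points with four distinct principal curvatures. Then $M$ is
\begin{itemize}
\item[(1)] the Clifford torus $\mathbb S^1(\frac12)\times\mathbb S^3(\frac{\sqrt3}2)$, if $K<0$;
\item[(2)] a totally geodesic sphere, if $K=0$;
\item[(3a)] the Clifford torus $\mathbb S^2(\frac{\sqrt2}2)\times\mathbb S^2(\frac{\sqrt2}2)$, if $K>0$ and $\Omega=\emptyset$;
\item[(3b)] Cartan's minimal isoparametric hypersurface with four distinct principal curvatures, for which $R_M\equiv0$, if $K>0$ and $\Omega\ne\emptyset$.
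\end{itemize}
\end{thm}

As usual, $M$ is connected, and the identifications are up to congruence and coverings.

The main case is $K>0$. The proof in \cite{glly26} uses two weighted $3$-forms, each linear in the connection forms. Their exterior derivatives contain constant terms whose signs are not known in advance. To control these, the authors prove $\chi(M)=0$ and deduce $S=6K+6$ from the Gauss--Bonnet--Chern formula. They then use one form for $K\ge1$ and the other for $K\le1$, together with a cut-off argument and an asymptotic analysis near $M\setminus\Omega$. The proof in \cite{dk26} is divided according to the number of distinct principal curvatures. It also uses two weighted forms, the relation $S=6K+6$ and a cut-off argument. Cui \cite{cui26} gave a shorter proof, with one weighted form, in the special case $S=12$, $K=1$.

We work instead with the form
\[
\Gamma=\omega_{12}\wedge\omega_{13}\wedge\omega_{14}
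+\omega_{21}\wedge\omega_{24}\wedge\omega_{23}
+\omega_{34}\wedge\omega_{31}\wedge\omega_{32}
+\omega_{43}\wedge\omega_{42}\wedge\omega_{41},
\]
where the $\omega_{ij}$ are the connection forms of the principal frame. Each summand is, up to a constant, the leading term of Chern's transgression form \cite{chern44} for one principal direction. Two properties of $\Gamma$ make the proof short.

\begin{itemize}
\item \textbf{No Constant Term.} The form $d\Gamma$ is purely quadratic in $d\tr A^3$, and Simons' bound $S\ge4$ is enough to make it nonnegative. No relation between $S$ and $K$ has to be found first.
\item \textbf{A Signed Boundary Term.} Up to an exact form, $\Gamma$ is the sum of a form that stays smooth where two principal curvatures merge and a form that has the favourable sign on every level set of $\tr A^3$. No singular coefficient has to be estimated.
\end{itemize}

Section \ref{sec:2} collects the classical facts that we use. In Section \ref{sec:3}, Subsection \ref{3.1} treats $K\le0$, including a direct proof of Cui's case $K=0$. Subsection \ref{3.2} computes $d\Gamma$. Subsection \ref{3.3} deduces Theorem \ref{thm:main} from a statement about boundary terms, which is proved in Subsection \ref{3.4}.

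\section{Preliminaries and Structural Equations}\label{sec:2}

From now on $M$ satisfies the hypotheses of Theorem \ref{thm:main}. After passing to a double cover, we may assume that $M$ is oriented and hence has a global unit normal. Put $t=\frac13\tr A^3$. By Newton's identities, $\tr A^4=\frac12S^2-4K$, and the principal curvatures $\lambda_i$ are the roots of
\begin{equation}\label{eq:F}
F(x)=\det(xI-A)=x^4-\frac S2x^2-tx+K .
\end{equation}
So we have to show that $t$ is constant.

Let $\{e_i\}$ be a local oriented orthonormal frame, with coframe $\{\omega_i\}$ and volume form $\vol=\omega_1\wedge\dots\wedge\omega_4$. Write $t_i=e_i(t)$. The connection forms $\omega_{ij}=-\omega_{ji}$ and curvature forms $R_{ij}$ satisfy
\begin{equation}\label{eq:str}
d\omega_i=\sum_j\omega_{ij}\wedge\omega_j,\qquad
d\omega_{ij}=\sum_k\omega_{ik}\wedge\omega_{kj}-R_{ij}.
\end{equation}
Denote the components of $A$, $\nabla A$, $\nabla^2A$ by $h_{ij}$, $h_{ijk}$, $h_{ijkl}$. The Codazzi equation says that $h_{ijk}$ is totally symmetric. At a point where $h_{ij}=\lambda_i\delta_{ij}$, the Gauss equation and the Ricci identity give
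\begin{equation}\label{eq:gauss}
R_{ij}=(1+\lambda_i\lambda_j)\,\omega_i\wedge\omega_j,\qquad
h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j).
\end{equation}
Simons' identity \cite{sim68} and the constancy of $S$ give
\begin{equation}\label{eq:simons}
\Delta A=(4-S)A,\qquad |\nabla A|^2=S(S-4).
\end{equation}
In particular, $S\ge4$ unless $A\equiv0$.

We need two more classical facts. First, smooth solutions of analytic elliptic equations are real analytic \cite{mor58}. This applies to $M$, written locally as a minimal graph, so $t$ is real analytic. Hence, if $t$ is not constant, each of its level sets has measure zero.

Second, by the work of Cartan, M\"unzner and Takagi (see \cite[Chapter 3]{cr15}), the closed minimal isoparametric hypersurfaces of $\mathbb S^5$ are the following.
\begin{equation}\label{eq:list}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
M&\text{principal curvatures}&S&K\\ \hline
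\mathbb S^4&0,\ 0,\ 0,\ 0&0&0\\
\mathbb S^1(\frac12)\times\mathbb S^3(\frac{\sqrt3}2)
 &\sqrt3,\ -\frac1{\sqrt3},\ -\frac1{\sqrt3},\ -\frac1{\sqrt3}&4&-\frac13\\
\mathbb S^2(\frac{\sqrt2}2)\times\mathbb S^2(\frac{\sqrt2}2)&1,\ 1,\ -1,\ -1&4&1\\
\text{Cartan's hypersurface}&\pm(\sqrt2+1),\ \pm(\sqrt2-1)&12&1
\end{array}
\end{equation}

\section{Global Rigidity}\label{sec:3}

\subsection{Rigidity under $K\le0$}\label{3.1}

As in \cite[Subsection 3.1]{glly26}, we evaluate a second-order identity at a critical point of $t$. Differentiating $\det A$ rather than $\tr A^4$ lets us treat all multiplicities at once.

\begin{prop}\label{prop:nonpositive}
If $K\le0$, then $t$ is constant.
\end{prop}

\begin{proof}
We may assume $t\not\equiv0$. We compute at a maximum point $p$ of $t^2$, in a frame that diagonalizes $A(p)$. At $p$ we have $t\ne0$ and $dt=0$. Thus $\tr A,\dots,\tr A^4$ are all critical at $p$, which means that $\sum_i q(\lambda_i)h_{iik}=0$ for every polynomial $q$ of degree at most $3$. Taking $q(x)=F(x)/(x-\lambda_i)$, we get
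\begin{equation}\label{eq:simple}
h_{iik}=0\quad\text{for all $k$, whenever $\lambda_i$ is simple.}
\end{equation}

If $K<0$, choose the normal and the labels so that $\lambda_1,\lambda_2,\lambda_3<0<\lambda_4$. If $K=0$, choose the labels so that $\lambda_4=0$; then $\lambda_1\lambda_2\lambda_3=t\ne0$. In both cases $\lambda_4$ is simple, so $h_{44k}=0$. Moreover:
\begin{itemize}
\item[$(*)$] If $h_{ij4}\neq0$, then $i,j\le3$, and for some $l\le3$ the triple $(\lambda_i,\lambda_j,\lambda_l)$ is a rearrangement of $(\lambda_1,\lambda_2,\lambda_3)$.
\end{itemize}
This is clear for $i\ne j$. For $i=j$ it holds because $\lambda_i$ is then a repeated eigenvalue, by \eqref{eq:simple}.

\medskip
\noindent\textbf{Case 1: $K<0$.} By \eqref{eq:simons} and the symmetry of $h_{ijk}$,
\begin{align*}
0=\Delta\log|\det A|
&=\tr(A^{-1}\Delta A)-\sum_{i,j,k}\frac{h_{ijk}^2}{\lambda_i\lambda_j}\\
&=4(4-S)-\frac13\sum_{i,j,k}\frac{\lambda_i+\lambda_j+\lambda_k}{\lambda_i\lambda_j\lambda_k}\,h_{ijk}^2 .
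\end{align*}
Every term of the last sum is nonnegative. Indeed, if $i,j,k\le3$, the numerator and denominator are both negative. If, say, $k=4$ and $h_{ij4}\ne0$, then by $(*)$ the numerator is $-\lambda_l>0$ and the denominator is positive. Hence $S\le4$. By \eqref{eq:simons}, $\nabla A\equiv0$, so $t$ is constant.

\medskip
\noindent\textbf{Case 2: $K=0$.} Extend the frame by parallel transport along the geodesics from $p$. Near $p$ the block $B=(h_{ij})_{i,j\le3}$ is invertible, and $\det A=0$ reads $h_{44}=\sum_{i,j\le3}(B^{-1})_{ij}h_{i4}h_{j4}$. Since $h_{i4}(p)=0$, differentiating twice along the geodesic tangent to $e_k$ gives
\begin{equation}\label{eq:h44kk}
h_{44kk}=2\sum_{i\le3}\frac{h_{ik4}^2}{\lambda_i}\qquad\text{at }p.
\end{equation}
Summing over $k$ and using \eqref{eq:simons}, we obtain
\[
0=(4-S)\lambda_4=\sum_{i,k\le3}\Big(\frac1{\lambda_i}+\frac1{\lambda_k}\Big)h_{ik4}^2 .
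\]
By $(*)$, each nonzero $h_{ik4}^2$ has a coefficient of the form $-\lambda_l^2/t$ with $l\le 3$. These numbers are nonzero and have the same sign, so all $h_{ik4}$ vanish. Now \eqref{eq:h44kk} gives $h_{44kk}=0$, and \eqref{eq:gauss} gives $h_{kk44}=\lambda_k$. Therefore
\[
0=\tfrac12\nabla^2S(e_4,e_4)=\sum_k\lambda_kh_{kk44}+\sum_{i,k}h_{ik4}^2=S,
\]
which contradicts $t(p)\ne0$. So $t\equiv0$ when $K=0$.
\end{proof}

\subsection{Construction and Exterior Differentiation of the Cubic $3$-form}\label{3.2}

For the rest of Section \ref{sec:3}, let $K>0$. Since $\tr A=0$, the ordered principal curvatures satisfy
\[
\lambda_1\le\lambda_2<0<\lambda_3\le\lambda_4 .
\]
On the open set $\Omega$ we use oriented frames with $Ae_i=\lambda_ie_i$, and we put
\[
F_i=F'(\lambda_i)=\prod_{j\ne i}(\lambda_i-\lambda_j),\qquad
D=F_1F_2F_3F_4=\prod_{i<j}(\lambda_i-\lambda_j)^2>0 .
\]
Differentiating $h_{ij}=\lambda_i\delta_{ij}$ and $F(\lambda_i)=0$ gives the familiar formulas
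\begin{equation}\label{eq:conn}
\omega_{ij}=\sum_k\frac{h_{ijk}}{\lambda_i-\lambda_j}\,\omega_k\quad(i\ne j),\qquad
h_{iik}=e_k(\lambda_i)=\frac{\lambda_i}{F_i}\,t_k .
\end{equation}
The form of the introduction is
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{m=1}^4\omega_{mi}\wedge\omega_{mj}\wedge\omega_{mk},
\end{equation}
where for each $m$ we take any one even permutation $(m,i,j,k)$ of $(1,2,3,4)$. Two of our frames differ by signs $e_i\mapsto\varepsilon_ie_i$ with $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=1$, and then $\omega_{ij}\mapsto\varepsilon_i\varepsilon_j\omega_{ij}$. So $\Gamma$ is well defined on $\Omega$.

\begin{lem}\label{lem:dGamma}
On $\Omega$ we have $\displaystyle d\Gamma\ge\frac{t^2|dt|^2}{D}\,\vol$.
\end{lem}

\begin{proof}
By \eqref{eq:str},
\[
d\omega_{mi}\wedge\omega_{mj}\wedge\omega_{mk}=-R_{mi}\wedge\omega_{mj}\wedge\omega_{mk},
\]
because the other terms contain $\omega_{mj}$ or $\omega_{mk}$ twice. Hence \eqref{eq:gauss} and \eqref{eq:conn} give
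\[
d\Gamma=\sum_{m\ne i}(1+\lambda_m\lambda_i)\,
\frac{h_{mjk}^2-h_{jjm}h_{kkm}}{(\lambda_m-\lambda_j)(\lambda_m-\lambda_k)}\,\vol .
\]
Here the sum runs over ordered pairs $(m,i)$, and $j,k$ are the two remaining indices.

The terms $h_{mjk}^2$ cancel. Indeed, for fixed $i$ the number $h_{mjk}^2$ does not depend on $m$, and
\[
\sum_{m:\,m\ne i}\frac{1+\lambda_i\lambda_m}{(\lambda_m-\lambda_j)(\lambda_m-\lambda_k)}=0,
\]
since this is a second divided difference of the affine function $1+\lambda_ix$. For the other terms, \eqref{eq:conn} and $\lambda_j\lambda_k=K/(\lambda_m\lambda_i)$ give
\[
\frac{h_{jjm}h_{kkm}}{(\lambda_m-\lambda_j)(\lambda_m-\lambda_k)}
=\frac{\lambda_j\lambda_k\,t_m^2}{F_jF_k}\cdot\frac{\lambda_m-\lambda_i}{F_m}
=\frac KD\cdot\frac{\lambda_m-\lambda_i}{\lambda_m\lambda_i}\,F_i\,t_m^2 .
\]
Therefore
\[
d\Gamma=\frac KD\sum_{m=1}^4t_m^2\sum_{i=1}^4
\Big(\lambda_i-\lambda_m+\frac1{\lambda_m}-\frac1{\lambda_i}\Big)F_i\;\vol ,
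\]
where the added terms with $i=m$ are zero. From $F_i=4\lambda_i^3-S\lambda_i-t$ and $\sum_i\lambda_i^{-1}=t/K$ we get
\[
\sum_iF_i=8t,\qquad \sum_i\lambda_iF_i=S^2-16K,\qquad \sum_i\frac{F_i}{\lambda_i}=-\frac{t^2}K .
\]
So, with $U_m=\sum_i(\lambda_i-\lambda_m)F_i=S^2-16K-8t\lambda_m$,
\begin{equation}\label{eq:dGamma}
d\Gamma=\frac1D\sum_{m=1}^4\Big[t^2+K\Big(U_m+\frac{8t}{\lambda_m}\Big)\Big]t_m^2\;\vol .
\end{equation}
It remains to show that $U_m+8t/\lambda_m\ge0$.

If $t\lambda_m\ge0$, this follows from Schur's inequality. Namely, if $a,b,c$ are the three differences $\lambda_i-\lambda_m$ with $i\ne m$, then
\[
U_m=\sum_{\mathrm{cyc}}a^2(a-b)(a-c)=\frac12\sum_{\mathrm{cyc}}(a-b)^2(a+b-c)^2\ge0 .
\]
If $t\lambda_m<0$, then $U_m>S^2-16K$, while $F(\lambda_m)=0$ gives
\[
0>\frac{8t}{\lambda_m}=8\lambda_m^2+\frac{8K}{\lambda_m^2}-4S\ge-4\big(S-4\sqrt K\big).
\]
Since $S\ge4$, we conclude that $U_m+8t/\lambda_m>(S-4\sqrt K)(S+4\sqrt K-4)>0$.
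\end{proof}

\begin{rem}
Comparing \eqref{eq:dGamma} with the formulas for the weighted forms $\Psi_3$ and $\Psi_{-1}$ of \cite{glly26}, one finds
\[
d\Big(\tfrac2S\Psi_3+\big(1-\tfrac2S\big)\Psi_{-1}\Big)=-d\Gamma-(6K+6-S)\,\vol .
\]
Thus passing to $\Gamma$ removes exactly the constant that is shown there to vanish by topology. We do not use this identity.
\end{rem}

\subsection{Rigidity under $K>0$}\label{3.3}

\begin{prop}\label{prop:positive}
If $K>0$, then $t$ is constant.
\end{prop}

\begin{proof}
Suppose that $t(M)=[t_-,t_+]$ with $t_-<t_+$. We first claim that
\begin{equation}\label{eq:gaps}
\lambda_3<\lambda_4\ \text{ where }t>t_-,\qquad
\lambda_1<\lambda_2\ \text{ where }t<t_+ .
\end{equation}
Following \cite{glly26}, write $F(x)=x\,(G(x)-t)$, where $G(x)=x^3-\frac S2x+\frac Kx$ does not depend on the point of $M$. The function $G$ is convex on $(0,\infty)$, and $t=G(\lambda_4)$ everywhere. If $\lambda_3=\lambda_4$ at $p$, then $G'(\lambda_4(p))=0$. So $t(p)$ is the minimum of $G$ on $(0,\infty)$, and hence $t(p)=t_-$. The second claim follows by reversing the normal.

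For a regular value $b\in(t_-,t_+)$ of $t$, orient $N_b=\{t=b\}$ as the boundary of $\{t\le b\}$. By \eqref{eq:gaps}, $N_b\subset\Omega$. Regular values are dense by Sard's theorem, and all limits below are taken through them. The following statement is proved in Subsection \ref{3.4}.

\begin{asser}\label{asser}
We have $\displaystyle\limsup_{b\uparrow t_+}\int_{N_b}\Gamma\le0\le\liminf_{a\downarrow t_-}\int_{N_a}\Gamma$.
\end{asser}

For regular values $t_-<a<b<t_+$, the set $\{a\le t\le b\}$ lies in $\Omega$. Lemma \ref{lem:dGamma} and Stokes' theorem give
\[
0\le\int_{\{a\le t\le b\}}\frac{t^2|dt|^2}{D}\,\vol\le\int_{N_b}\Gamma-\int_{N_a}\Gamma .
\]
Letting $a\downarrow t_-$ and $b\uparrow t_+$, we find that $t\,dt=0$ on $\{t_-<t<t_+\}$. This is absurd, because $t$ attains a nonzero regular value in $(t_-,t_+)$.
\end{proof}

By Propositions \ref{prop:nonpositive} and \ref{prop:positive}, $t$ is constant for every value of $K$. Hence $M$ is isoparametric, by \eqref{eq:F}. The four cases of Theorem \ref{thm:main} can now be read off from \eqref{eq:list}, and $R_M=12-S=0$ in the last one. \hfill$\Box$

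\subsection{Proof of Assertion \ref{asser}}\label{3.4}

Grouping the summands of $\Gamma$ in pairs and using \eqref{eq:str}, we get
\begin{align*}
\Gamma&=\omega_{12}\wedge(\omega_{13}\wedge\omega_{14}+\omega_{23}\wedge\omega_{24})
+\omega_{34}\wedge(\omega_{13}\wedge\omega_{23}+\omega_{14}\wedge\omega_{24})\\
&=-\omega_{12}\wedge(d\omega_{34}+R_{34})-\omega_{34}\wedge(d\omega_{12}+R_{12}).
\end{align*}
Equivalently,
\begin{equation}\label{eq:split}
\Gamma=d(\omega_{12}\wedge\omega_{34})-\omega_{12}\wedge R_{34}-\Xi,
\qquad \Xi=\omega_{34}\wedge(2\,d\omega_{12}+R_{12}).
\end{equation}
Like $\Gamma$, the forms $\omega_{12}\wedge\omega_{34}$, $\omega_{12}\wedge R_{34}$ and $\Xi$ are unaffected by the sign changes of the frame, so they are well defined on $\Omega$. In particular, the first term of \eqref{eq:split} is exact and integrates to zero over the closed manifold $N_b$.

The form $\omega_{12}\wedge R_{34}$ is nonnegative on $N_b$. Indeed, by \eqref{eq:gauss} and \eqref{eq:conn},
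\begin{align*}
dt\wedge\omega_{12}\wedge R_{34}
&=(1+\lambda_3\lambda_4)\,\frac{t_1h_{221}-t_2h_{112}}{\lambda_1-\lambda_2}\,\vol\\
&=\frac{1+\lambda_3\lambda_4}{\lambda_2-\lambda_1}
\Big(\frac{\lambda_1}{F_1}\,t_2^2-\frac{\lambda_2}{F_2}\,t_1^2\Big)\vol\ \ge\ 0,
\end{align*}
because $\lambda_1<\lambda_2<0<\lambda_3<\lambda_4$ and $F_1<0<F_2$.

The form $\Xi$ extends smoothly to all of $\{t>t_-\}$. The reason is that $d\omega_{12}$ is, up to sign, the curvature of the plane bundle spanned by $e_1,e_2$, a bundle also used in \cite[Subsection 3.4]{glly26}. In detail, $\lambda_3$ and $\lambda_4$ are simple on $\{t>t_-\}$ by \eqref{eq:gaps}. So this set is covered by smooth oriented orthonormal frames with $Ae_3=\lambda_3e_3$ and $Ae_4=\lambda_4e_4$, in which $e_1,e_2$ need not be principal. Two such frames differ by signs $\varepsilon_3,\varepsilon_4$ and by an orthogonal change of $(e_1,e_2)$ with determinant $\varepsilon=\varepsilon_3\varepsilon_4$. Under this change,
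\[
\omega_{34}\mapsto\varepsilon\,\omega_{34},\qquad
R_{12}\mapsto\varepsilon R_{12},\qquad
\omega_{12}\mapsto\varepsilon\,(\omega_{12}+d\theta),
\]
where $\theta$ is a local rotation angle. Hence all these frames give the same $\Xi$.

Combining these three facts with Stokes' theorem on $\{t\ge b\}$, we obtain
\[
\int_{N_b}\Gamma\le-\int_{N_b}\Xi=\int_{\{t\ge b\}}d\Xi .
\]
As $b\uparrow t_+$, the compact sets $\{t\ge b\}$ decrease to the level set $\{t=t_+\}$, which has measure zero (Section \ref{sec:2}). Since $d\Xi$ is smooth on these sets, the right-hand side tends to $0$. This proves the first inequality of Assertion \ref{asser}.

Finally, reverse the unit normal and keep the orientation of $M$. This replaces $t$ by $-t$, and so reverses the orientation of each level set. It also reverses the order of $e_1,\dots,e_4$, which is an even permutation, so $\Gamma$ is unchanged by \eqref{eq:Gamma}. The first inequality for the new normal is therefore the second inequality for the old one. \hfill$\Box$

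\end{document}
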